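\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\Large Coarse Agents and the Common Cost Cutoff: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A designer divides the workers of two departments into two-person
teams. A worker anticipates the effort of a teammate from her own department,
but judges a teammate from the other department by that department's average.
\citet{Weber2026} shows that optimal teams in large organizations obey a cost
cutoff: almost all low-cost workers stay within their department, and almost
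all high-cost workers are paired across departments. This paper gives a short
proof of the full result, including convergence of efforts and output and the
extension to nearly optimal matchings. The proof rests on one mean-square
distance, which is read off the matching without solving for its equilibrium.
Output falls short of an upper bound unless this distance is small. When it is
small, efforts and assignments are close to their limits. The argument also
gives a converse, and so characterizes the asymptotically optimal matchings.
\end{abstract}

\section{Introduction}

Staffing one team can change how hard people work on another. Consider two
auditors who share a file, each of whom checks it more carefully when she
expects care from the other. If they come from the same office, each knows the
other's habits. If they come from different offices, each may have only the
other office's reputation to go on. That reputation is earned on all of the
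office's files, so it depends on how all of them are staffed.

Who should then work across offices? \citet[Proposition~8]{Weber2026} answers
this question for two large groups with similar distributions of effort costs.
A worker whose cost is below a cutoff should have a teammate from her own
group. A worker whose cost is above it should have one from the other group.
Every optimal matching follows this rule, with a vanishing share of
exceptions. The rule is easy to guess. What needs proof is that no other
matching does as well, although each matching induces its own equilibrium and
the two groups need not be treated alike.

Can matchings be compared without tracking these equilibria in detail? Give
each worker a \emph{trial effort}: what she would exert in her current kind of
team, with an equally costly teammate and with both group averages at their
conjectured limit. Call the larger of her two possible trial efforts her
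\emph{target}. Now take the root-mean-square distance between a worker's
target and \emph{her teammate's} trial effort. This one number registers both
mistakes that a designer can make, namely choosing the wrong kind of team and
pairing unequal workers. Three short estimates show that it controls the whole
problem.

The cutoff result is Weber's, as is the plan of bounding output and then
attaining the bound. The contribution here is a simpler way to carry out that
plan. It uses the first-order conditions, one completed square, and a count of
workers in cost intervals. Section~\ref{sec:literature} lists what is retained
from the original proof and what is no longer needed.

\section{Framework}\label{sec:framework}

\subsection{Teams and equilibrium effort}

The model is that of \citet[Section~3]{Weber2026}. Fix $t\in(0,1)$,
$\bar e>0$, $0<\kappa\le(2\bar e+\bar e^2)^{-1}$, and numbers $a,b$ with
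$t+1/\bar e<a<b$. Put $q=t/a<1$.

\paragraph{Environment.}
Organization $n$ has two disjoint groups $G_1,G_2$ of $n$ workers each; the
index $n$ is suppressed where possible. A matching $\phi$ divides the $2n$
workers into $n$ tasks, and $\phi(i)$ is the teammate of $i$. Worker $i$ works
\emph{ingroup} if $\phi(i)$ belongs to her group and \emph{outgroup}
otherwise. With efforts $e,e'\in[0,\bar e]$, a task succeeds with probability
\[
p(e,e')=\kappa(e+e'+tee').
\]
This function is increasing and Lipschitz on $[0,\bar e]^2$. Worker $i$ has a
cost $c_i\in[a,b]$ and payoff $p(e_i,e_{\phi(i)})-\kappa c_ie_i^2/2$.

Write $\av{y_i}$ for the average of $y_i$ over all $2n$ workers and
$\av{y_i}_k$ for its average over $G_k$. Since $\phi$ is a permutation,
$\av{y_{\phi(i)}}=\av{y_i}$. For nonnegative $y$, also
$\av{y_i}_k\le2\av{y_i}$.

\paragraph{Equilibrium.}
In an Outgroup Homogeneity Equilibrium (OHE), an ingroup worker best responds
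to her teammate's action. An outgroup worker best responds to the distribution
of actions in her teammate's whole group. Payoffs are affine in the teammate's
effort and strictly concave in own effort. The only best response to a
conjecture with mean $m\in[0,\bar e]$ is therefore $(1+tm)/c_i$, which lies in
$(0,\bar e)$ because $c_i>t+1/\bar e$. With $\eta_k=\av{e_i}_k$, an OHE is
thus an effort profile satisfying
\begin{equation}\label{eq:foc}
c_ie_i=
\begin{cases}
1+te_{\phi(i)},&\text{if $i$ works ingroup},\\
1+t\eta_\ell,&\text{if $i$ works outgroup and }\phi(i)\in G_\ell .
\end{cases}
\end{equation}
Best responses define a contraction of $[0,\bar e]^{2n}$ with modulus at most
$q$ in the maximum norm, so each matching has exactly one OHE. Below, $e_i$
and $\eta_k$ refer to this equilibrium.

\paragraph{The designer's problem.}
The designer maximizes the expected number of successes,
$S(\phi)=n\av{p(e_i,e_{\phi(i)})}$. Let $S_n^*$ be the maximum. A sequence of
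matchings $\phi_n$ is \emph{asymptotically optimal} if
$(S_n^*-S(\phi_n))/n\to0$. This includes every sequence of optimal matchings.

\subsection{Large organizations}

As $n$ grows, the empirical cost distribution of each group converges weakly
to the same distribution $F$ on $[a,b]$. Assume that $F$ has no
atoms.\footnote{\citet{Weber2026} assumes that $F$ is absolutely continuous,
which is a special case. As there, the two cost lists may differ at every
$n$.} The map
\[
m\longmapsto\int\max\Bigl\{\frac1{c-t},\frac{1+tm}{c}\Bigr\}\,dF(c)
\]
is $q$-Lipschitz and sends $[0,\bar e]$ into $(0,\bar e)$. It therefore has a
unique fixed point $\eta^*$, which lies in $(0,\bar e)$. For $c>t$ define
\[
g(c)=\frac1{c-t},\qquad h(c)=\frac{1+t\eta^*}{c},\qquad
e^*(c)=\max\{g(c),h(c)\}.
\]
Here $g(c)$ is the effort of two ingroup teammates who both have cost $c$, and
$h(c)$ is the best response to $\eta^*$. Both lie in $(0,\bar e)$ for
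$c\in[a,b]$. They cross at the \emph{cutoff} $c^*=t+1/\eta^*$, since
\begin{equation}\label{eq:gap}
h(c)-g(c)=\frac{t\eta^*(c-c^*)}{c(c-t)} .
\end{equation}
Worker $i$'s \emph{target} is $e_i^*=e^*(c_i)$. As $e^*$ is continuous, weak
convergence gives
\[
r_n:=\max_{k}\bigl|\av{e_i^*}_k-\eta^*\bigr|\to0,
\qquad
V_n:=\av{p(e_i^*,e_i^*)}\to V:=\int p(e^*(c),e^*(c))\,dF(c).
\]
Neither $r_n$ nor $V_n$ depends on the matching.

\section{Optimal Teams in Large Organizations}\label{sec:main}

\subsection{One measure of mismatch}

How far is a given matching from letting all workers reach their targets?

\begin{definition}[Mismatch]
Under $\phi$, the \emph{trial effort} of worker $i$ is $s_i=g(c_i)$ if she
works ingroup and $s_i=h(c_i)$ if she works outgroup. The \emph{mismatch} of
$\phi$ is
\[
d(\phi)=\bigl\langle(e_i^*-s_{\phi(i)})^2\bigr\rangle^{1/2}.
\]
\end{definition}

Although mismatch compares a worker with her teammate, it also bounds the
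average distance from her own trial effort to her target. Indeed,
$0<s_i\le e_i^*$ for every worker, and $\phi$ is a permutation, so
\begin{equation}\label{eq:own}
\av{|e_i^*-s_i|}=\av{e_i^*-s_i}=\av{e_i^*-s_{\phi(i)}}\le d(\phi).
\end{equation}
In what follows, the constants in $O(\cdot)$ depend only on $t$, $a$, $\kappa$
and $\bar e$.

\begin{proposition}[Mismatch bounds]\label{prop:mismatch}
For every $n$ and every matching $\phi$, with $d=d(\phi)$:
\begin{enumerate}
\item[(a)] $S(\phi)/n\le V_n-\tfrac12\kappa t\,d^2+O(r_n)$.
\item[(b)] $\av{|e_i-e_i^*|}$ and $|S(\phi)/n-V_n|$ are both $O(d+r_n)$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] $\min_\phi d(\phi)\to0$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

Why can trial efforts stand in for equilibrium efforts? In an outgroup team,
the two differ by at most a fraction $q$ of the error in a group average, and
such an error cannot sustain itself. In an ingroup team, the stronger worker
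loses the same \emph{percentage} of her trial effort as the weaker worker
gains. This lowers both the sum and the product of their efforts. The proof is
in Appendix~\ref{proof:mismatch}.

\begin{example}[Unequal ingroup teammates]\normalfont
Take $t=1/2$, $\bar e=2$, and costs $3/2$ and $5/2$. The trial efforts are $1$
and $1/2$, and the equilibrium efforts are $6/7$ and $4/7$. One falls by a
seventh and the other rises by a seventh. The sum drops from $3/2$ to $10/7$,
and the product from $1/2$ to $24/49$.
\end{example}

\subsection{The common cost cutoff}

Call a worker \emph{misassigned} if she works ingroup with $c_i>c^*$ or
outgroup with $c_i\le c^*$. The next statement contains Proposition~8 of
\citet{Weber2026} and the extensions stated after it.

\begin{proposition}[Common cost cutoff]\label{prop:cutoff}
The cutoff $c^*$ is strictly between the endpoints of the support of $F$,
and $0<F(c^*)<1$. Optimal success per task satisfies $S_n^*/n\to V$. Along
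every asymptotically optimal sequence of matchings, for $k=1,2$:
\begin{enumerate}
\item[(i)] $\av{|e_i-e^*(c_i)|}_k\to0$, $\eta_k\to\eta^*$, and
$S(\phi_n)/n\to V$;
\item[(ii)] the share of misassigned workers in $G_k$ tends to zero;
\item[(iii)] the share of $G_k$ working outgroup, and the share of tasks that
are outgroup, tend to $1-F(c^*)$.
\end{enumerate}
\end{proposition}

Parts (b) and (c) of Proposition~\ref{prop:mismatch} show that $V$ can be
reached in the limit. Part (a) then forces the mismatch of any asymptotically
optimal sequence to vanish. Efforts converge by (b), and assignments follow
the cutoff by \eqref{eq:own}. Appendix~\ref{proof:cutoff} gives the details.

\section{Further Discussions}\label{sec:discussion}

\subsection{Is the cutoff enough?}

A designer who respects the cutoff must still choose teammates. Because
mismatch bounds output from both sides, it also says what else she has to get
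right.

\begin{corollary}\label{cor:converse}
A sequence of matchings is asymptotically optimal if and only if the share of
misassigned workers and the average cost gap $\av{|c_i-c_{\phi(i)}|}$ both
tend to zero.
\end{corollary}

Pairing by exact cost rank is one way to close the gap, but any other way does
as well in the limit (Appendix~\ref{proof:converse}).

\subsection{Correct expectations}

Let $S_n^{\mathrm N}$ be the designer's maximum when every team plays its Nash
equilibrium. The comparison with this benchmark in
\citet[Appendix~C.1]{Weber2026} follows from the same observation about
ingroup teams (Appendix~\ref{proof:nash}).

\begin{corollary}\label{cor:nash}
The gain from coarse expectations satisfies
\[
\frac{S_n^*-S_n^{\mathrm N}}{n}\longrightarrow
\int_{(c^*,b]}\bigl[p(h(c),h(c))-p(g(c),g(c))\bigr]\,dF(c)>0 .
\]
\end{corollary}

\section{Related Literature}\label{sec:literature}

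The closest work is the proof in \citet[Appendix~A.7]{Weber2026}, which is the
only earlier proof known to the present author. It solves ingroup teams in
closed form and derives three rational identities, which give a two-sided
quadratic bound on the loss from unequal costs. It then bounds output by an
inflated effort schedule that varies with $n$. Next it studies the equilibrium
of a particular rank-based matching, using an integral formula for the
distance between two ordered cost lists. Finally it splits the output deficit
into four sums and returns to the pair estimates to recover efforts and
assignments.

None of these calculations is needed here. A single square takes the place of
the four sums, and ingroup teams are never solved. The matching that attains
the bound needs no equilibrium analysis of its own: the one estimate in
Proposition~\ref{prop:mismatch}(b) serves both for attainment and for the
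behavior of optimal matchings.

Several ingredients are taken from Weber. These are the comparison with $g$
and $h$, the use of the contraction factor $t/a$ to control group averages,
and the removal of a thin band around $c^*$. The ingroup sum and product
inequalities are also in his proof, where they come from the closed form. The
rearranged first-order condition that yields them below appears in his
discussions of Bayesian play and of stability (Appendix~C.2 and Online
Appendix~V.1), and the latter notes that ingroup efforts lie between the two
values of $g$. What is added here is the mismatch $d$ and the reduction of the
whole result to it.

Bounding a product by squares is the simplest case of the argument for
positive sorting in \citet{Becker1973}, and matching within small intervals is
a standard discretization. The equation for $\eta^*$ has the same structure as
the reservation-wage equation of \citet{McCall1970}, with one's own type
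compared against an endogenous average. OHE itself is an instance of the
analogy-based expectations of \citet{Jehiel2005}. For sorting under team moral
hazard when expectations are correct, see \citet{Franco2011}. The proofs below
invoke no result from any of these papers.

\section{Conclusion}

A large organization is nearly optimal exactly when, on average, each worker's
target is close to her teammate's trial effort. This condition involves only
costs and assignments. It requires low-cost workers to stay ingroup, high-cost
workers to go outgroup, and teammates to have similar costs. The limits of
effort and of task success follow from it.

\appendix
\section*{Appendix}
\section{Proofs of the main results}

\subsection{The mismatch bounds}\label{proof:mismatch}

\noindent\textit{Proof of Proposition~\ref{prop:mismatch}.}
\emph{A single task.} Let $\{i,j\}$ be an ingroup task, labelled so that
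$\delta=t(e_i-e_j)\ge0$. By \eqref{eq:foc}, $(c_i-t)e_i=1-\delta$ and
$(c_j-t)e_j=1+\delta$. In other words, $e_i=(1-\delta)s_i$ and
$e_j=(1+\delta)s_j$. Hence
\begin{equation}\label{eq:in}
\begin{gathered}
s_j\le e_j\le e_i\le s_i,\\
e_i+e_j=s_i+s_j-\delta(s_i-s_j)\le s_i+s_j,\qquad
e_ie_j=(1-\delta^2)s_is_j\le s_is_j .
\end{gathered}
\end{equation}
If instead $i$ works outgroup with a member of $G_\ell$, then \eqref{eq:foc}
gives
\begin{equation}\label{eq:out}
e_i-s_i=\frac{t}{c_i}(\eta_\ell-\eta^*),\qquad 0<\frac t{c_i}\le q .
\end{equation}

\medskip
\emph{Part (a).} Let $\Delta^+=\max\{0,\eta_1-\eta^*,\eta_2-\eta^*\}$. Sum
\eqref{eq:in} over the ingroup tasks of $G_k$ and \eqref{eq:out} over its
outgroup workers. Since $s_i\le e_i^*$,
\[
\eta_k\le\av{s_i}_k+q\Delta^+\le\eta^*+r_n+q\Delta^+ ,
\]
so $\Delta^+\le r_n/(1-q)$. Every task therefore satisfies
$p(e_i,e_j)\le p(s_i,s_j)+O(r_n)$: by \eqref{eq:in} if it is ingroup, and by
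\eqref{eq:out} if it is outgroup, because $p$ is increasing and Lipschitz. Now
complete the square. With $j=\phi(i)$,
\[
2s_is_j\le2e_i^*s_j=(e_i^*)^2+s_j^2-(e_i^*-s_j)^2
\le(e_i^*)^2+(e_j^*)^2-(e_i^*-s_j)^2 .
\]
Averaging over $i$ gives $\av{s_is_j}\le\av{(e_i^*)^2}-d^2/2$. Together with
$\av{s_i+s_j}\le2\av{e_i^*}$, this yields
$\av{p(s_i,s_j)}\le V_n-\frac12\kappa t\,d^2$, which proves (a).

\medskip
\emph{Part (b).} Let $\Delta=\max_k|\eta_k-\eta^*|$ and
$\rho_i=|e_i^*-s_i|+|e_i^*-s_{\phi(i)}|$. By \eqref{eq:own} and the definition
of $d$, we have $\av{\rho_i}\le2d$. On an ingroup task, both efforts lie
between the two trial efforts. On an outgroup task, each effort is within
$q\Delta$ of the corresponding trial effort. In either case,
\begin{equation}\label{eq:both}
\max\bigl\{|e_i-e_i^*|,\ |e_{\phi(i)}-e_i^*|\bigr\}\le\rho_i+q\Delta .
\end{equation}
Averaging over each group gives $\Delta\le r_n+4d+q\Delta$, so
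$\Delta=O(d+r_n)$. The right side of \eqref{eq:both} thus has average
$O(d+r_n)$. This is the first claim, and the second follows because $p$ is
Lipschitz.

\medskip
\emph{Part (c).} Fix $\varepsilon>0$. Divide $[a,b]$ into finitely many
intervals on each of which $e^*$ varies by at most $\varepsilon$, and each of
which lies weakly below $c^*$ or strictly above it. Among the workers whose
costs are in a given interval $J$, form as many ingroup teams as possible in
the first case, and as many outgroup teams as possible in the second. Each
group has $nF(J)+o(n)$ workers in $J$, since $F$ has no atoms, so only $o(n)$
workers are left over in all. Their number is even; pair them arbitrarily.
Every other worker $i$ has $s_{\phi(i)}=e^*_{\phi(i)}$ by \eqref{eq:gap}, and
hence $|e_i^*-s_{\phi(i)}|\le\varepsilon$. Thus
$d(\phi)^2\le\varepsilon^2+o(1)$, and $\varepsilon$ was arbitrary.
\hfill$\blacksquare$

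\subsection{The common cost cutoff}\label{proof:cutoff}

\noindent\textit{Proof of Proposition~\ref{prop:cutoff}.}
\emph{The cutoff is interior.} The function $e^*$ is strictly decreasing, and
$e^*(c^*)=\eta^*=\int e^*\,dF$. So $e^*-\eta^*$ has mean zero and vanishes
only at $c^*$, which is not an atom. It must take both signs with positive
probability. Hence $F$ has positive mass on each side of $c^*$.

\medskip
\emph{Output and efforts.} Proposition~\ref{prop:mismatch}(b) and (c) give
$\liminf S_n^*/n\ge V$, and (a) gives $\limsup S_n^*/n\le V$. An
asymptotically optimal sequence therefore has $S(\phi_n)/n\to V$, and (a)
forces $d(\phi_n)\to0$. By (b), $\av{|e_i-e_i^*|}_k\to0$. Since $r_n\to0$,
also $\eta_k\to\eta^*$. This proves (i).

\medskip
\emph{Assignments.} By \eqref{eq:gap}, a misassigned worker has
$e_i^*-s_i\ge t\eta^*|c_i-c^*|/b^2$. By \eqref{eq:own}, for every
$\varepsilon>0$ the share of all workers who are misassigned is then at most
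\[
\frac{b^2\,d(\phi_n)}{t\eta^*\varepsilon}
+F\bigl([c^*-\varepsilon,c^*+\varepsilon]\bigr)+o(1).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves (ii). It follows that
$G_k$ has $n[1-F(c^*)]+o(n)$ outgroup workers. This is also the number of
outgroup tasks, which proves (iii). \hfill$\blacksquare$

\section{Proofs of the corollaries}

\subsection{The converse}\label{proof:converse}

\noindent\textit{Proof of Corollary~\ref{cor:converse}.} Since $S_n^*/n\to V$,
Proposition~\ref{prop:mismatch} shows that asymptotic optimality is equivalent
to $d(\phi_n)\to0$. By Proposition~\ref{prop:cutoff}(ii), we may assume in
both directions that the misassigned share vanishes. Then $s_i=e_i^*$ for all
but $o(n)$ workers. As all terms are bounded, $d(\phi_n)\to0$ is equivalent to
$\av{|e_i^*-e^*_{\phi(i)}|}\to0$. On $[a,b]$, the slopes of $g$ and $h$ are
negative, bounded, and bounded away from zero. So $e^*$ and its inverse are
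Lipschitz, and the last condition is equivalent to
$\av{|c_i-c_{\phi(i)}|}\to0$. \hfill$\blacksquare$

\subsection{The Nash benchmark}\label{proof:nash}

\noindent\textit{Proof of Corollary~\ref{cor:nash}.} Put $g_i=g(c_i)$. In Nash
equilibrium the first line of \eqref{eq:foc} applies to everyone, so
\eqref{eq:in} holds on every task with $g_i,g_j$ in place of $s_i,s_j$. Hence
\[
p(e_i,e_j)\le p(g_i,g_j)\le\tfrac12\bigl[p(g_i,g_i)+p(g_j,g_j)\bigr],
\]
and $S_n^{\mathrm N}/n\le\av{p(g_i,g_i)}$. Now order all $2n$ workers by cost
and pair neighbors. The gaps $|g_i-g_j|$ sum to at most $\bar e$ over the
tasks, and both efforts on a task lie between $g_i$ and $g_j$. This matching
attains the bound up to $O(1/n)$, so
$S_n^{\mathrm N}/n\to\int p(g(c),g(c))\,dF(c)$. Subtract this limit from $V$.
The integrands agree for $c\le c^*$, whereas $e^*=h>g$ on $(c^*,b]$, which has
positive mass. \hfill$\blacksquare$

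\end{document}
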